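\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The critical fractional concave-convex problem]
{A short proof of existence and multiplicity for the critical fractional
concave-convex problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Barrios, Colorado, Servadei and Soria
on the problem
$$
(-\Delta)^s u=\lambda u^{q}+u^{2^*_s-1},\quad u>0\ \mbox{ in }\Omega,
\qquad u=0\ \mbox{ in }\RR^n\setminus\Omega .
$$
When $0<q<1$, the function $u_\lambda\log(u_\mu/u_\lambda)$, formed from two
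minimal solutions, shows that $u_\lambda$ is strictly stable for every $\lambda$
below the extremal parameter. A second solution then comes from the weak limit
of an ordinary mountain pass sequence. The proof needs no regularity theory,
no concentration-compactness and no distinction between dimensions, and it is
valid in every bounded open set. The result for $1<q<2^*_s-1$ follows from the
same lemmas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An elliptic equation with a critical power may gain or lose positive solutions
when a lower order term is added. For the Laplacian, the effect of a linear or
convex term was described by Brezis and Nirenberg \cite{BN}, and that of a
concave term by Ambrosetti, Brezis and Cerami \cite{ABC}. This paper concerns
the nonlocal problem
$$
(P_{\lambda})=\left\{
\begin{array}{ll}
(-\Delta)^s u=\lambda u^q+u^{p} & \mbox{ in } \Omega,\\
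u>0 & \mbox{ in } \Omega,\\
u=0 & \mbox{ in } \RR^n\setminus \Omega.
\end{array} \right.
$$
Throughout, $0<s<1$, $n>2s$, $\Omega\subset\RR^n$ is a nonempty bounded open
set, $\lambda>0$, and
$$
0<q<p:=2^*_s-1=\frac{n+2s}{n-2s}.
$$

Barrios, Colorado, Servadei and Soria \cite{BCSS} extended the results just
mentioned to $(P_\lambda)$ in regular domains. The case $q=1$ is studied in
\cite{SV}. Later work includes another approach for $\lambda$ below an explicit
threshold \cite{FI}, and versions for the quasilinear fractional operator
\cite{Z} and for mixed local-nonlocal operators \cite{BV}.

Our aim is to give a simpler proof of the two theorems of \cite{BCSS}. The main
one deals with the concave case, and is proved in Section~\ref{sec:concave}.

\begin{theorem}\label{thm:concave}
Let $0<q<1$. There is a number $\Lambda\in(0,\infty)$ with the following
properties.
\begin{enumerate}
\item If $\lambda>\Lambda$, then $(P_\lambda)$ is not solvable.
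\item If $0<\lambda<\Lambda$, then $(P_\lambda)$ has a minimal solution
$u_\lambda$, and $u_\lambda<u_\mu$ in $\Omega$ whenever $\lambda<\mu<\Lambda$.
\item Problem $(P_\Lambda)$ is solvable.
\item If $0<\lambda<\Lambda$, then $(P_\lambda)$ has a solution different from
$u_\lambda$.
\end{enumerate}
\end{theorem}

The convex case is deduced in Section~\ref{sec:convex}.

\begin{theorem}\label{thm:convex}
Let $1<q<p$. If $n>\frac{2s(q+3)}{q+1}$, then $(P_\lambda)$ is solvable for
every $\lambda>0$. Otherwise it is solvable for all large $\lambda$.
\end{theorem}

The hard part is statement (4). Following \cite{ABC}, the proof in \cite{BCSS}
combines an $L^\infty$ bound, boundary regularity and Hopf's lemma to find a
local minimum of the energy in a weighted space of continuous functions. It
then transfers this minimum to the energy space (see also \cite{IMS}). An
alternative is the truncation argument of Alama \cite{Al}, used for related
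nonlocal problems in \cite{ADV,BMP}. Neither method shows that the minimum is
strict. One must therefore allow a mountain pass of height zero, which calls
for a refined minimax principle such as \cite{GP} and for strong convergence of
Palais--Smale sequences. In \cite{BCSS} the latter is obtained from
concentration-compactness and commutator estimates.

We replace all of these steps by Proposition~\ref{prop:stable}, which says that
the second variation of the energy at $u_\lambda$ is coercive. For convex
nonlinearities, strict stability of minimal solutions is classical \cite{CR}:
if $\mu>\lambda$, then $u_\mu-u_\lambda$ is a strict supersolution of the
linearized equation. For nonlinearities that are neither convex nor concave it
can fail \cite{CEP}, and minimality by itself gives only the nonnegativity
used in \cite{ABC}. Our observation is that, for a sum of powers,
$$
u_\lambda\log(u_\mu/u_\lambda)
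$$
can take the place of $u_\mu-u_\lambda$. Behind this is the log-sum
inequality, or the fact that a sum of powers is convex in logarithmic
coordinates, familiar from Kingman's work on positive matrices \cite{K}. We
have not found this argument in the literature on $(P_\lambda)$. The other
steps adapt known ideas, which are credited where they are used.

We work in the space
$X=\{u\in H^s(\RR^n): u=0\mbox{ a.e. in }\RR^n\setminus\Omega\}$, with
$$
\langle u,v\rangle=\int_{\RR^n\times\RR^n}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\qquad \|u\|^2=\langle u,u\rangle .
$$
As in \cite{BCSS}, $(-\Delta)^s$ is normalized to be the operator of this form.
We write $|\cdot|_\sigma$ for the $L^\sigma$ norm and $t_+=\max\{t,0\}$, and
inequalities between functions are meant almost everywhere. We also set
$$
f_\lambda(t)=\lambda t^q+t^p,\qquad \gamma=\frac{n-2s}{2},
\qquad\mbox{so that}\quad n=(p+1)\gamma .
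$$

Besides elementary real and functional analysis, we use three standard results.
\begin{itemize}
\item[(A)] $X$ is a Hilbert space, compactly embedded in $L^\sigma(\Omega)$ for
$1\le\sigma<p+1$ (apply \cite[Sections 6 and 7]{DPV} in a ball containing
$\Omega$).
\item[(B)] \emph{The sharp Sobolev inequality} \cite{L,CT}. There is $S>0$ such
that $S|v|_{p+1}^2\le\|v\|^2$ for all $v\in L^{p+1}(\RR^n)$, with equality for
$v=(1+|x|^2)^{-\gamma}$.
\item[(C)] \emph{The mountain pass lemma without compactness} (\cite{AR}, in
the form of \cite[Theorem 2.2]{BN}). Let $\I\in C^1(X)$ satisfy $\I(0)=0$,
$\I\ge\beta>0$ on a sphere $\|v\|=\rho$, and $\I(e)\le0$ for some $e$ with
$\|e\|>\rho$. Then there are $c\in[\beta,\max_{0\le t\le1}\I(te)]$ and
$v_m\in X$ such that $\I(v_m)\to c$ and $\I'(v_m)\to0$.
\end{itemize}
By (B) and H\"older's inequality,
\begin{equation}\label{holder}
\int_\Omega w\,v^2\le S^{-1}|w|_{n/2s}\|v\|^2
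\qquad\mbox{for } w\in L^{n/2s}(\Omega),\ v\in X.
\end{equation}
Since $(p-1)\frac{n}{2s}=p+1$, the map $w\mapsto|w|^{p-1}$ is continuous from
$L^{p+1}$ to $L^{n/2s}$.

\subsection{Weak formulation of the problem}

Let $Y=L^{(p+1)/p}(\Omega)$. By (B) and the Riesz representation theorem, the
formula
$$
\langle\K h,\varphi\rangle=\int_\Omega h\varphi
\qquad\mbox{for all }\varphi\in X
$$
defines a bounded, injective linear operator $\K:Y\to X$. The inequality
$(a_+-b_+)^2\le(a-b)(a_+-b_+)$ gives
\begin{equation}\label{pospart}
\|v_+\|^2\le\langle v,v_+\rangle\qquad\mbox{for } v\in X.
\end{equation}
Taking $v=\K h$ with $h\le0$, we get $v_+=0$. Thus \emph{$\K$ preserves order}.

\begin{definition}
A solution of $(P_\lambda)$ is a function $u\in X$ such that $u>0$ in $\Omega$
and $u=\K f_\lambda(u)$. It is minimal if it lies below every solution of
$(P_\lambda)$.
\end{definition}

By Lemma~\ref{lem:picone} below, the solutions are exactly the nonzero
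$u\in X$ with $u=\K f_\lambda(u_+)$. These are the weak solutions considered in
\cite{BCSS}.

\section{The concave case $0<q<1$}\label{sec:concave}

Our basic tool is the nonlocal Picone inequality, or ground state
representation, together with the strong maximum principle. Both are well
known (see \cite{FS,BF}), and one identity proves them both.

\begin{lemma}\label{lem:picone}
Let $0\le h\in Y$, $h\not\equiv0$, and $u=\K h$. Then $u>0$ in $\Omega$, and
$$
\int_\Omega\frac hu\,v^2\le\|v\|^2\qquad\mbox{for all } v\in X.
$$
\end{lemma}

\begin{proof}
We know that $u\ge0$ and $u\not\equiv0$. Let $v\in X$ be bounded, and let
$z=u+\eps$ with $\eps>0$. Then $v^2/z\in X$, because it is a Lipschitz function
of $(u,v)$ that vanishes outside $\Omega$. Using it as a test function and
expanding the square below, we find
$$
\int_\Omega\frac hz\,v^2+\int_{\RR^n\times\RR^n}
\left(\frac{v(x)}{z(x)}-\frac{v(y)}{z(y)}\right)^2
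\frac{z(x)z(y)}{|x-y|^{n+2s}}\,dx\,dy=\|v\|^2 .
$$
As $\eps\to0$, the second integrand tends to $+\infty$ on
$\{u=0,\ v\ne0\}\times\{u>0\}$. This set is therefore null, by Fatou's lemma.
Since $\{u>0\}$ has positive measure and $v$ can be any function in
$C_0^\infty(\Omega)$, we obtain $u>0$ in $\Omega$. Dropping the double integral
and letting $\eps\to0$ proves the inequality for bounded $v$. The general case
follows by truncating $v$, which does not increase $\|v\|$.
\end{proof}

In particular, every solution $u$ of $(P_\lambda)$ satisfies
\begin{equation}\label{hardy}
\int_\Omega\left(\lambda u^{q-1}+u^{p-1}\right)v^2\le\|v\|^2
\qquad\mbox{for all } v\in X.
\end{equation}
We now construct the minimal solutions by monotone iteration from the
sublinear problem, as in \cite{ABC}. The comparison in the last step is a form
of the principle of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{lem:minimal}
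Let $\Lambda=\sup\{\lambda>0:(P_\lambda)\mbox{ is solvable}\}$. Then
$0<\Lambda<\infty$, and statements $(1)$ and $(2)$ of
Theorem~\ref{thm:concave} hold.
\end{lemma}

\begin{proof}
Comparing $t$ with $\lambda^{1/(p-q)}$ shows that
$\lambda t^{q-1}+t^{p-1}\ge\lambda^{(p-1)/(p-q)}$ for all $t>0$. Hence
\eqref{hardy}, with one fixed $v\ne0$, excludes solutions for large $\lambda$.

For any $\lambda>0$, the functional
$\frac12\|w\|^2-\frac{\lambda}{q+1}\int_\Omega w_+^{q+1}$ is coercive, takes
negative values, and is weakly lower semicontinuous by (A). So it has a
minimizer $w_0\neq0$, and Lemma~\ref{lem:picone} gives
$w_0=\K(\lambda w_0^q)>0$. Define $w_{k+1}=\K f_\lambda(w_k)$. Since
$w_1\ge w_0$, this sequence is nondecreasing. If it is bounded in $L^{p+1}$,
then it converges in $L^{p+1}$ to some $u_\lambda$, and
$f_\lambda(w_k)\to f_\lambda(u_\lambda)$ in $Y$. In that case $u_\lambda$
solves $(P_\lambda)$.

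The numbers $N_k=|w_k|_{p+1}$ satisfy
$$
N_0\le C\lambda N_0^q,\qquad N_{k+1}\le C(\lambda N_k^q+N_k^p),
$$
with $C$ independent of $\lambda$. Fix $\rho>0$ with $C\rho^p\le\rho/2$. If
$C\lambda\rho^q\le\rho/2$, then $N_k\le\rho$ for all $k$. This proves that
$0<\Lambda<\infty$, and (1) holds by definition.

Finally, let $U$ be any solution of $(P_\mu)$ with $\mu\ge\lambda$, and let
$v=(w_0-U)_+$. By \eqref{pospart}, the concavity of $t^q$, and \eqref{hardy}
for $U$,
$$
\|v\|^2\le\langle w_0-U,v\rangle\le\lambda\int_\Omega(w_0^q-U^q)v
\le q\lambda\int_\Omega U^{q-1}v^2\le q\|v\|^2 .
$$
Thus $w_0\le U$, and by induction $w_k\le U$ for all $k$. Consequently, for
$\lambda<\Lambda$ the solution $u_\lambda$ exists and lies below every such
$U$. In particular it is minimal, and $u_\lambda\le u_\mu$ for
$\lambda<\mu<\Lambda$. This inequality is strict by Lemma~\ref{lem:picone},
applied to $h=f_\mu(u_\mu)-f_\lambda(u_\lambda)$.
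\end{proof}

The next result is the key step.

\begin{proposition}\label{prop:stable}
Let $0<\lambda<\Lambda$ and $u=u_\lambda$. There is $\delta>0$ such that
$$
Q(v):=\|v\|^2-\int_\Omega f_\lambda'(u)\,v^2\ge\delta\|v\|^2
\qquad\mbox{for all } v\in X.
$$
\end{proposition}

\begin{proof}
The integral is finite by \eqref{hardy}. For $a,b>0$ let
\begin{equation}\label{L}
L(a,b):=a\log\frac ba=\inf_{t\in\mathbb Q}\left\{(t-1)a+e^{-t}b\right\},
\end{equation}
where the equality holds because the minimum over $t\in\RR$ is attained at
$t=\log(b/a)$. Fix $\mu\in(\lambda,\Lambda)$, put $U=u_\mu\ge u$ and
$\kappa=\lambda\log(\mu/\lambda)>0$, and define in $\Omega$
$$
h:=L(\lambda u^q,\mu U^q)+L(u^p,U^p)=f_\lambda'(u)\,L(u,U)+\kappa u^q>0 .
$$
By \eqref{L} we have $h\le(t-1)f_\lambda(u)+e^{-t}f_\mu(U)$ for each
$t\in\mathbb Q$. Hence $h\in Y$, and $\psi:=\K h$ satisfies
$0<\psi\le(t-1)u+e^{-t}U$. Taking the infimum over $t$ gives $\psi\le L(u,U)$,
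and therefore $h\ge f_\lambda'(u)\psi+\kappa u^q$. Lemma~\ref{lem:picone},
applied to $\psi$, now yields
\begin{equation}\label{Q1}
Q(v)\ge\int_\Omega Vv^2,\qquad\mbox{where } V:=\kappa u^q/\psi>0 .
\end{equation}
On the other hand, \eqref{hardy} gives
$Q(v)\ge(1-q)\|v\|^2-p\int_\Omega u^{p-1}v^2$. Adding $M>0$ times \eqref{Q1}
and using \eqref{holder}, we get
$$
(1+M)\,Q(v)\ge
\Big(1-q-S^{-1}\big|(pu^{p-1}-MV)_+\big|_{n/2s}\Big)\|v\|^2 .
$$
By dominated convergence, the factor in parentheses is positive for large $M$.
\end{proof}

\begin{proof}[Proof of statement $(3)$ of Theorem~\ref{thm:concave}]
Since $\|u_\lambda\|^2=\int_\Omega f_\lambda(u_\lambda)u_\lambda$, the
inequality $Q(u_\lambda)\ge0$ reads
$$
(p-1)\int_\Omega u_\lambda^{p+1}\le\lambda(1-q)\int_\Omega u_\lambda^{q+1}.
$$
By H\"older's inequality, $|u_\lambda|_{p+1}$ is bounded for $\lambda<\Lambda$.
So, as $\lambda\uparrow\Lambda$, the functions $u_\lambda$ increase to some
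$u_\Lambda\in L^{p+1}$, and $f_\lambda(u_\lambda)\to f_\Lambda(u_\Lambda)$ in
$Y$. Hence $u_\Lambda=\K f_\Lambda(u_\Lambda)$ solves $(P_\Lambda)$.
\end{proof}

It remains to prove (4). Fix $\lambda\in(0,\Lambda)$ and $u=u_\lambda$. As in
\cite{ABC,BCSS}, we look for a solution of the form $u+v$. Let
$$
g(x,t)=f_\lambda(u(x)+t_+)-f_\lambda(u(x)),\qquad r(x,t)=g(x,t)-t_+^p,
$$
and let $G$ and $R$ be their primitives in $t$ that vanish at $t=0$. For
$t\ge0$ and any $\tau>0$ we have
$$
u^p+t^p\le(u+t)^p\le(1+\tau)t^p+C_\tau u^p,\qquad
\lambda(u+t)^q\le\tau(u+t)^p+C_\tau .
$$
It follows that $0\le r\le\tau t_+^p+C_\tau(1+u^p)$ for every $\tau>0$, with a
new constant $C_\tau$. Thus $R$ is nondecreasing in $t$, and for all $t\in\RR$
\begin{equation}\label{rest}
\mbox{both $t\,r(x,t)$ and $R(x,t)$ lie between $0$ and }
\tau t_+^{p+1}+C_\tau(1+u^p)\,t_+ .
\end{equation}
Since $1+u^p\in Y$, the functional
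\begin{equation}\label{I}
\I(v)=\frac12\|v\|^2-\int_\Omega G(x,v)
=\frac12\|v\|^2-\frac1{p+1}\int_\Omega v_+^{p+1}-\int_\Omega R(x,v)
\end{equation}
is of class $C^1$ on $X$. A critical point satisfies $v=\K g(\cdot,v)\ge0$, and
so $u+v=\K f_\lambda(u+v)$. It therefore suffices to find a nonzero critical
point of $\I$. Proposition~\ref{prop:stable} provides the mountain pass
geometry.

\begin{lemma}\label{lem:geometry}
If $\|v\|$ is small enough, then $\I(v)\ge\frac\delta4\|v\|^2$.
\end{lemma}

\begin{proof}
By the mean value theorem,
$g(x,t)\le\big(\lambda qu^{q-1}+p(u+t)^{p-1}\big)t$ for $t\ge0$. Integrating in
$t$ and using \eqref{holder}, we obtain
$$
2\,\I(v)\ge Q(v)-pS^{-1}\big|(u+v_+)^{p-1}-u^{p-1}\big|_{n/2s}\|v\|^2
\ge(\delta-o(1))\|v\|^2
$$
as $\|v\|\to0$.
\end{proof}

\subsection{Palais--Smale sequences for $\I$}

Since the mountain pass level is positive, we do not need the Palais--Smale
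condition. As in \cite{BN}, it is enough to show that a weak limit is not zero.
Put
$$
c^*=\frac sn\,S^{n/2s},\qquad\mbox{and note that}\quad
\frac sn=\frac12-\frac1{p+1}.
$$

\begin{lemma}\label{lem:PS}
Suppose that $\I(v_m)\to c\in(0,c^*)$ and $\I'(v_m)\to0$. Then $\I$ has a
nonzero critical point.
\end{lemma}

\begin{proof}
Fix $\theta\in(2,p+1)$. By \eqref{rest} with $\tau$ small,
$$
\theta G-tg\le\theta R-\Big(1-\frac{\theta}{p+1}\Big)t_+^{p+1}
\le C(1+u^p)\,t_+ .
$$
Hence
$$
\Big(\frac\theta2-1\Big)\|v_m\|^2\le\theta\,\I(v_m)-\I'(v_m)v_m+C\|v_m\|,
$$
and $\{v_m\}$ is bounded. By (A), along a subsequence, $v_m\to v$ weakly in $X$
and almost everywhere, and $\|v_m\|^2\to\ell$. Recall that a bounded sequence
in $L^\sigma$, $1<\sigma<\infty$, that converges almost everywhere also
converges weakly. Thus $g(\cdot,v_m)\rightharpoonup g(\cdot,v)$ in $Y$, and
$\I'(v)=0$.

Suppose that $v=0$. Then $(v_m)_+\rightharpoonup0$ in $L^{p+1}$. Since $\tau$
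in \eqref{rest} is arbitrary, both $\int_\Omega v_m\,r(x,v_m)$ and
$\int_\Omega R(x,v_m)$ tend to $0$. Now $\I'(v_m)v_m\to0$ gives
$\int_\Omega(v_m)_+^{p+1}\to\ell$, and $\I(v_m)\to c$ gives $c=\frac sn\ell$.
In particular $\ell>0$. By (B) we have $S\ell^{2/(p+1)}\le\ell$, so
$\ell\ge S^{n/2s}$. This contradicts $c<c^*$.
\end{proof}

\subsection{The second solution}

We need a ray on which $\I$ stays below $c^*$. Following the idea of
\cite{MPSY}, we truncate the values of the Sobolev extremal instead of
multiplying it by a cut-off function. Here it is enough to subtract a constant
and take the positive part, which cannot increase the seminorm.

\begin{lemma}\label{lem:level}
Let $B_d(x_0)\subset\Omega$. There are positive constants $\alpha$, $C$ and
$\eps_0<d$, depending only on $n$, $s$ and $d$, with the following property.
For $0<\eps<\eps_0$ there is $\eta_\eps\in X$ such that
$\I(t\eta_\eps)\to-\infty$ as $t\to\infty$, and
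$\sup_{t\ge0}\I(t\eta_\eps)<c^*$ provided that
\begin{equation}\label{gain}
\int_{B_\eps(x_0)}R(x,\alpha\eps^{-\gamma})\,dx>C\eps^{2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0=0$ and write $A=S^{n/2s}$. By (B) and scaling, there is $k>0$ such
that the functions $W_\eps(x)=k\eps^\gamma(\eps^2+|x|^2)^{-\gamma}$ satisfy
$$
\|W_\eps\|^2=\int_{\RR^n}W_\eps^{p+1}=A,\qquad
\int_{\RR^n}W_\eps^p=\eps^\gamma\int_{\RR^n}W_1^p .
$$
The last integral is finite because $2\gamma p=n+2s$. Let
$$
\eta_\eps=\big(W_\eps-kd^{-2\gamma}\eps^\gamma\big)_+ .
$$
This function vanishes outside $B_d$ and satisfies $\|\eta_\eps\|^2\le A$, so
it belongs to $X$. For small $\eps$ we have
$\eta_\eps\ge k_0\eps^{-\gamma}$ in $B_\eps$, where $k_0=2^{-\gamma-1}k$. By
the convexity of $t_+^{p+1}$,
$$
\frac1{p+1}\int_\Omega\eta_\eps^{p+1}
\ge\frac A{p+1}-kd^{-2\gamma}\eps^\gamma\int_{\RR^n}W_\eps^p
=\frac A{p+1}-C_1\eps^{2\gamma}.
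$$
Therefore, for $t\ge0$,
\begin{equation}\label{ray}
\I(t\eta_\eps)\le A\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big)
+C_1\eps^{2\gamma}t^{p+1}-\int_{B_\eps}R(x,tk_0\eps^{-\gamma})\,dx .
\end{equation}
For small $\eps$ the right hand side is at most
$\frac A2\big(t^2-\frac{t^{p+1}}{p+1}\big)$. This tends to $-\infty$, and it is
less than $c^*/2$ outside an interval $[t_0,t_1]\subset(0,\infty)$ that depends
only on $n$ and $s$. The first term on the right of \eqref{ray} has maximum
$c^*$, so for $t\in[t_0,t_1]$
$$
\I(t\eta_\eps)\le c^*+C_1t_1^{p+1}\eps^{2\gamma}
-\int_{B_\eps}R(x,t_0k_0\eps^{-\gamma})\,dx .
$$
The lemma follows with $\alpha=t_0k_0$ and $C=C_1t_1^{p+1}$.
\end{proof}

As in Tarantello's work on the inhomogeneous critical problem \cite{T}, the
gain comes from the interaction term $u\,t^p$, whose contribution has order
$\eps^\gamma$ in every dimension.

\begin{proof}[Proof of statement $(4)$ of Theorem~\ref{thm:concave}]
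For $t\ge0$, convexity gives
$$
r(x,t)\ge(u+t)^p-t^p-u^p\ge pu\,t^{p-1}-u^p,
\qquad\mbox{hence}\qquad R(x,t)\ge u\,t^p-u^p\,t .
$$
Choose a point $x_0\in\Omega$ that is a Lebesgue point of both $u$ and $u^p$,
with $u(x_0)>0$. There are $c_1,c_2>0$ such that, for small $\eps$,
$$
\int_{B_\eps(x_0)}R(x,\alpha\eps^{-\gamma})\,dx
\ge c_1\eps^{n-p\gamma}-c_2\eps^{n-\gamma}
=c_1\eps^{\gamma}-c_2\eps^{p\gamma}.
$$
Since $p>1$, condition \eqref{gain} holds for small $\eps$. By
Lemmas~\ref{lem:geometry} and~\ref{lem:level}, we can apply (C) with $e$ a
large multiple of $\eta_\eps$, and the resulting level $c$ lies in $(0,c^*)$.
Lemma~\ref{lem:PS} gives a critical point $v\ne0$ of $\I$, and $u_\lambda+v$ is
a second solution of $(P_\lambda)$.
\end{proof}

\section{The convex case $q>1$}\label{sec:convex}

Let $1<q<p$ and $\lambda>0$, and define $\I$ by \eqref{I} with $u=0$. Then
$R(x,t)=\frac{\lambda}{q+1}t_+^{q+1}$ is nondecreasing in $t$, and \eqref{rest}
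holds. Lemmas~\ref{lem:PS} and~\ref{lem:level} used neither $q<1$ nor $u>0$, so
they remain valid. By Lemma~\ref{lem:picone}, every nonzero critical point of
$\I$ solves $(P_\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Since $q>1$, (B) gives $\I(v)\ge\frac14\|v\|^2$ for small $\|v\|$. Fix any ball
$B_d(x_0)\subset\Omega$. As $n-(q+1)\gamma=(p-q)\gamma$, condition \eqref{gain}
takes the form
$$
\lambda\,\eps^{(p-q)\gamma}>C'\eps^{2\gamma},
$$
with $C'$ independent of $\lambda$ and $\eps$. If $p-q<2$, which is equivalent
to $n>\frac{2s(q+3)}{q+1}$, this holds for any $\lambda>0$ once $\eps$ is
small. Otherwise we fix $\eps=\eps_0/2$, and it holds for all large $\lambda$.
In both cases Lemma~\ref{lem:level}, (C) and Lemma~\ref{lem:PS} yield a nonzero
critical point of $\I$.
\end{proof}

\end{document}
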